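# Slicing Is Optimal: An Operational Characterization of Sliced Mutual Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sliced mutual information (SMI) measures dependence through random low-dimensional projections. It was introduced because it is easy to estimate, and whether it is the limit of any coding problem was left open. We give such a problem. Two sensors observe high-dimensional vectors in unknown coordinate frames and send $b$ nats per sample to a detector that tests for independence. For arbitrarily dependent signals in Gaussian noise at bounded signal-to-noise ratio, the best error exponent over all encoders lies between the $k$-sliced mutual informations at $k=cb$ and $k=Cb$, up to an exponentially small error. The constants do not depend on dimension. The converse shows that no frame-independent feature map, however nonlinear, reveals appreciably more about any target than $O(b)$ random linear projections. A version with polynomially many projections holds for every distribution.

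## 1 Introduction

Mutual information (MI),
$$\mathsf I(X;Y):=\mathsf D_{\mathsf{KL}}(P_{X,Y}\|P_X\otimes P_Y),$$
owes its standing to coding theorems. By Stein's lemma, for instance, it is the best error exponent for testing $P_{X,Y}$ against independence. MI is hard to estimate in high dimensions. This led Goldfeld and Greenewald [1] to propose sliced MI (SMI), the average MI between random one-dimensional projections. The extension $\mathsf{SI}_k$ to $k$-dimensional projections was studied in [2].

The case for SMI has so far been structural and statistical. Finding a coding problem whose fundamental limit is SMI was posed as an open direction in [1]. The question gained weight when Semenenko et al. [3] showed that SMI saturates and decays with dimension even for strongly dependent Gaussian vectors. Both issues come down to whether random linear projections are canonical, or whether better features of the same size exist.

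### 1.1 Contributions

SMI is unchanged when either variable is rotated or translated. We show that slicing is essentially the best compression with this symmetry.

Let $\mathsf E_b(X;Y)$ be the best Stein exponent when each sample of $X$ and of $Y$ is compressed to $b$ nats in an unknown frame. For signals observed in Gaussian noise, Theorem 1 gives
$$\mathsf{SI}_{\lfloor cb\rfloor}(X;Y)-Ce^{-cb}\ \le\ \mathsf E_b(X;Y)\ \le\ \mathsf{SI}_{\lceil Cb\rceil}(X;Y)+Ce^{-b}.\tag{1}$$
The constants depend only on the signal-to-noise ratio. The joint law of the signals is otherwise arbitrary, and the encoders may be designed for it. In particular, the decay observed in [3] is shared by every scheme with the same budget and symmetry.

The upper bound follows from a comparison of channels (Theorem 2). We show that the mean of any bounded statistic of a frame-independent $b$-nat message can be estimated from $O(b)$ slices, with negligible bias and essentially no increase in variance.

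We also treat arbitrary distributions, with no noise or moment assumptions (Theorem 3). There, $\mathrm{poly}(b/\varepsilon)$ slices match any frame-independent $b$-nat encoder to within $\varepsilon$. For locally private mechanisms, the original one-dimensional SMI gives an upper bound with no additive error.

## 2 Preliminaries and Background

Logarithms are natural. We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm and $\|\cdot\|_{\rm op}$ for the operator norm. A *frame* is an isometry $g(x)=Ux+u$ of $\mathbb R^d$.

**Sliced mutual information.** Let $\Theta$ be a uniformly random matrix with $\min(k,d)$ orthonormal columns in $\mathbb R^d$, and set $\Pi_kX:=(\Theta,\Theta^\intercal X)$. With independent projections on the two sides,
$$\mathsf{SI}_k(X;Y):=\mathsf I(\Pi_kX;\Pi_kY),\qquad \mathsf{SI}_0:=0.$$
This is nondecreasing in $k$, and $\mathsf{SI}_1=\mathsf{SI}$ is the SMI of [1].

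**Leakage and privacy.** A channel has *leakage at most $b$* if its output on input $x$ has a jointly measurable density $h(x,m)\le e^b$ with respect to a fixed probability measure $\rho$ (cf. [9]). Examples are encoders with at most $e^b$ values, and any feature map into $[-1,1]^{\lfloor b\rfloor}$ followed by standard Gaussian noise. A channel is *$\alpha$-private* if $e^{-\alpha}\le h\le e^\alpha$. This covers all $\alpha$-locally differentially private mechanisms [10].

**Inference from compressed data.** Testing against independence under rate constraints goes back to Ahlswede and Csiszár [4]. Optimal high-dimensional protocols are known for particular Gaussian problems [5, 6]. Closest to our converse is the bound of Barnes, Han and Özgür [7]: $b$ bits of a $\mathcal N(x,\sigma^2\mathrm I)$ sample carry Fisher information of trace $O(b/\sigma^2)$. That bound concerns infinitesimal shifts of $x$. To compare MI under arbitrary priors we need derivatives of all orders, together with the $\chi^2$ criterion of Makur and Polyanskiy [8] for the less noisy order.

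## 3 Optimality of Slicing

**Definition 1 (Frame-oblivious exponent).** Pairs $(X_i,Y_i)\in\mathbb R^{d_x}\times\mathbb R^{d_y}$, $i\le n$, are i.i.d. from either $P_{X,Y}$ or $P_X\otimes P_Y$. Two sensors observe $gX_i$ and $g'Y_i$, where the frames $g,g'$ are unknown. They send $f_{\omega,i}(gX_i)$ and $f'_{\omega,i}(g'Y_i)$, where $\omega$ is public randomness and each map takes at most $e^b$ values. A detector sees $\omega$ and the messages. The scheme may depend on $P_{X,Y}$.

An exponent $E$ is achievable if, uniformly over the frames, the probability of missing dependence tends to zero and the probability of falsely declaring it is at most $e^{-nE}$ for large $n$. The supremum of such $E$ is $\mathsf E_b(X;Y)$.

To bound this exponent from above, we feed an encoder its input in a random frame.

**Definition 2 (Scrambled channel).** Let $h(u,m)$ be the density of a channel on a torus $\mathbb T=\mathbb R^d/L\mathbb Z^d$. On input $x\in\mathbb R^d$, the scrambled channel draws a Haar orthogonal matrix $U$ and a uniform $u\in\mathbb T$, then draws $m$ from $h(u+Ux,\cdot)\,\mathrm d\rho$. It outputs $O=(U,u,m)$. Its leakage and privacy parameters are those of $h$.

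**Proposition 1 (Single-letter form).**

1. We have $\displaystyle \mathsf E_b(X;Y)=\sup_{(f_\omega,f'_\omega)}\inf_{g,g'}\mathsf I\big(f_\omega(gX);f'_\omega(g'Y)\,\big|\,\omega\big)$, where the supremum is over public-coin encoders with at most $e^b$ values.
2. Let $M,M'$ be the outputs of any two public-coin channels of leakage at most $b$ on inputs $gX,g'Y$. Then $\inf_{g,g'}\mathsf I(M;M'|\omega)\le\sup\mathsf I(O;O')$, where the supremum is over scrambled channels of leakage at most $b$, applied independently to $X$ and $Y$. The same holds for $\alpha$-private channels.

All proofs are in Appendix A.

### 3.1 A coding theorem

**Definition 3 (Noisy source).** Let $\eta\ge1$ and $d_0=\min(d_x,d_y)$. A pair $(X,Y)$ is an *$\eta$-noisy source* if $X=S+\sigma Z$ and $Y=S'+\sigma Z'$, where $\sigma>0$, $(Z,Z')$ is standard Gaussian and independent of $(S,S')$, and
$$\mathbb E|S|^2\le\eta\sigma^2d_x,\qquad \mathbb E|S'|^2\le\eta\sigma^2d_y,\qquad \mathbb P\big(|S|^2>\eta\sigma^2d_x\text{ or }|S'|^2>\eta\sigma^2d_y\big)\le e^{-2d_0}.$$

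This includes every pair of signals obeying a peak power constraint. It also includes every centered Gaussian pair whose joint covariance has condition number $\kappa$, with $\eta=O(\kappa)$.

**Theorem 1 (Coding theorem for SMI).** For every $\eta\ge1$ there are $c,C>0$, depending only on $\eta$, such that (1) holds for every $\eta$-noisy source and every $1\le b\le\min(d_x,d_y)$.

The theorem is obtained by applying the next result to one sensor at a time.

**Theorem 2 (Universality of slicing).** For every $\eta\ge1$ there is $C=C(\eta)$ with the following property. Let $(W,S)$ be any pair with $S\in\mathbb R^d$ and $|S|^2\le\eta\sigma^2d$. Let $X=S+\sigma Z$, with $Z$ standard Gaussian and independent of $(W,S)$.

1. **Converse:** If $O$ is the output on $X$ of a scrambled channel of leakage at most $b\ge1$, and $k\ge Cb$, then
$$\mathsf I(W;O)\le\mathsf I(W;\Pi_kX)+Ce^{-b}.$$
2. **Achievability:** For $1\le k\le d/C$ there is a public-coin encoder $f_\omega$ with at most $e^{Ck}$ values, depending only on $(k,d,\eta,\sigma)$, such that for every frame $g$,
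$$\mathsf I\big(W;f_\omega(gX)\,\big|\,\omega\big)\ge\mathsf I(W;\Pi_kX)-Ce^{-k}.$$

**Remark 1 (Other coding problems).** The target $W$ is arbitrary. For a discrete label, the smallest logarithmic loss attainable from $O$ is $\mathsf H(W)-\mathsf I(W;O)$, so Theorem 2 also applies to remote source coding. For $W=S$, it compares the rates that i.i.d. codebooks support through a quantizing relay.

**Example 1 (Decay with dimension).** Let $X,Y$ be jointly Gaussian in $\mathbb R^d$, with identity covariances and cross-covariance $r\,\mathrm I$, where $0<r<1$. For projections $\Theta,\Phi$ put $A=\Theta^\intercal\Phi$. Then $\mathsf{SI}_k=-\frac12\mathbb E\log\det(\mathrm I-r^2AA^\intercal)$. Since $\|A\|_{\rm op}\le1$ and $\mathbb E|A|^2=k^2/d$ for $k\le d$,
$$\frac{r^2k^2}{2d}\le\mathsf{SI}_k(X;Y)\le\frac{r^2k^2}{2d(1-r^2)}.$$
Theorem 1 gives $\mathsf E_b\asymp_r b^2/d$ for $C_r\log d\le b\le d$. If the frames were known, sending the signs of the first $\lfloor b\rfloor$ coordinates would give an exponent of order $b$. The decay of SMI in this example, which is the main example of [3], is therefore the true cost of not knowing the frames.

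**Remark 2 (Both symmetries are needed).** If only the rotations were unknown in Example 1, the sensors could send the indicators of $|X|^2>d$ and $|Y|^2>d$. By the central limit theorem, the resulting exponent stays bounded away from zero as $d\to\infty$.

### 3.2 Arbitrary distributions

Without noise, $\mathsf{SI}_k$ can be infinite while $\mathsf E_b\le b$, so only the converse can hold in general. Write $\mathbb E_x$ for expectation given the input $x$.

**Theorem 3 (Assumption-free converse).** There is an absolute constant $C$ such that the following holds in every dimension. Let $O$ be the output of a scrambled channel of leakage at most $b\ge1$, and let $\varepsilon,\delta\in(0,1/2)$.

1. **Simulation:** Let $a$ be measurable with $|a|\le1$, and let $k\ge Cb^5\varepsilon^{-2}\log(1/\delta)$. There is a randomized function $\psi$ such that
$$\mathbb P\big(|\psi(\Pi_kx)-\mathbb E_xa(O)|>\varepsilon\big)\le\delta\qquad\text{for all }x\in\mathbb R^d.$$
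2. **Information:** If $k\ge C(b+\log(1/\varepsilon))^8\varepsilon^{-2}$, then $\mathsf I(W;O)\le\mathsf I(W;\Pi_kX)+\varepsilon$ for every pair $(W,X)$.
3. **Privacy:** If the channel is $\alpha$-private, then $\mathsf I(W;O)\le e^\alpha(e^\alpha-1)^2\,\mathsf I(W;\Pi_1X)$ for every pair $(W,X)$.

**Corollary 1.** For every $P_{X,Y}$ and $k$ as in Part 2, we have $\mathsf E_b(X;Y)\le\mathsf{SI}_k(X;Y)+2\varepsilon$. For any two public-coin $\alpha$-private channels,
$$\inf_{g,g'}\mathsf I(M;M'|\omega)\le e^{2\alpha}(e^\alpha-1)^4\,\mathsf{SI}(X;Y).$$

**Remark 3 (Linear sketches).** Suppose Alice holds $z\in\mathbb R^d$ and Bob holds a frame $g$. They must evaluate, at $g^{-1}z$, a partial Boolean function with bounded domain. By Part 1 and the periodization in Appendix A.2, any bounded-error one-way protocol with $b$ bits yields a linear sketch for the function with $O(b^5)$ real measurements.

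This is a Euclidean counterpart of a question of Kannan, Mossel and Yaroslavtsev [11] over $\mathbb F_2$. Our proof uses rotations and says nothing about their setting. Earlier reductions to linear sketches concern long streams or many players [12, 13], or the estimation of norms [14].

## 4 Summary and Concluding Remarks

Up to a constant factor in rate and an exponentially small error, $k$-SMI is the fundamental limit for testing independence of noisy sources from compressed data in unknown frames. Slicing attains this limit without knowledge of the signal distribution.

Several questions remain. The constants $c$ and $C$ in (1) do not match, and the error terms are negligible only when $b$ exceeds a multiple of $\log(1/\mathsf{SI}_{\lfloor cb\rfloor})$. We do not know whether $O(b)$ slices suffice without noise, and the exponents in Theorem 3 are not optimized. Finally, our encoders act on one sample at a time. Encoders with memory could learn the frames, which leads to a different problem.

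## Appendix A: Proofs

Below, $C$ is an absolute constant and $C_\eta$ depends only on $\eta$. Both may change from line to line. Channel outputs are always conditionally independent of $W$ given the input.

### A.1 Two comparison lemmas

**Lemma 1 (Continuity).** Let two channels have densities $p,\tilde p\le e^b$ with respect to one probability measure, and suppose $\mathbb E\int|p(\cdot|X)-\tilde p(\cdot|X)|\le\varepsilon$. Then their outputs satisfy
$$|\mathsf I(W;O)-\mathsf I(W;\tilde O)|\le2(1+b)\varepsilon+4\sqrt\varepsilon.$$

*Proof.* Let $\ell(t)=t\log t$. On $(0,e^b]$ we have $|\ell'(t)|\le1+b+t^{-1/2}$, so $|\ell(s)-\ell(t)|\le(1+b)|s-t|+2|s-t|^{1/2}$. Apply this and Jensen's inequality to both terms of $\mathsf I(W;O)=\mathbb E\int\ell(p_{O|W})-\int\ell(p_O)$. ∎

In particular, for $b\ge1$, replacing $h$ by $(1-e^{-3b})h+e^{-3b}$ changes $\mathsf I(W;O)$ by at most $Ce^{-b}$. We call this *regularizing*. Afterwards,
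$$e^{-\beta}\le h\le e^\beta,\qquad\beta:=3b.\tag{2}$$

The next lemma is an approximate form of the criterion in [8].

**Lemma 2 (From estimators to information).** Let $O,O'$ be the outputs of two channels with a common input set. Assume the first has densities in $[e^{-\beta},e^\beta]$ with respect to a probability measure. Suppose that for every measurable $a$ with $|a|\le1$ there are a function $\psi$ and a constant $c$ such that, for all inputs $x$,
$$|\mathbb E_x\psi(O')+c-\mathbb E_xa(O)|\le\delta,\qquad\mathbb E_x\psi(O')^2\le\kappa\big(\mathbb E_xa(O)^2+\delta\big).$$
Then $\mathsf I(W;O)\le\kappa\,\mathsf I(W;O')+3e^{4\beta}\delta$.

*Proof.* For densities $p,q$, put $p_\lambda=(1-\lambda)q+\lambda p$. Taylor's formula gives
$$\mathsf D_{\mathsf{KL}}(p\|q)=\int_0^1(1-\lambda)J_\lambda\,\mathrm d\lambda,\qquad J_\lambda:=\int\frac{(p-q)^2}{p_\lambda}=\sup_f\Big\{2\int f(p-q)-\int f^2p_\lambda\Big\}.$$
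Fix two input laws, and let $J_\lambda,J'_\lambda$ correspond to their images under the two channels. The maximizer $(p-q)/p_\lambda$ for $J_\lambda$ equals $Aa$ with $A=e^{2\beta}$ and $|a|\le1$. Testing $J'_\lambda$ with $A\psi/\kappa$ gives
$$J_\lambda\le\kappa J'_\lambda+4A\delta+A^2\delta.$$
Integrate in $\lambda$, take the two input laws to be the conditional law given $W$ and the marginal law, and average over $W$. ∎

### A.2 Proof of Proposition 1

**Proof of 1.** Let $E^*$ denote the right-hand side. Consider a scheme with miss probability at most $\alpha_n$ and false alarm probability at most $e^{-nE}$. For all frames, data processing gives
$$(1-\alpha_n)nE-\log2\le\sum_{i\le n}\mathsf I(M_i;M'_i|\omega).$$
Include a uniform index $i$ in the public randomness. This shows that the infimum of the sum over frames is at most $nE^*$. Hence $E\le E^*$.

Conversely, let $E<E'<E^*$, and choose encoders whose worst-frame information exceeds $E'$. Use $\ell=\lfloor\sqrt n\rfloor$ blocks of length $\ell$, with an independent copy of $\omega$ in each. Declare dependence if the average of the blockwise empirical MIs $\hat I_j$ is at least $E'$.

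Under independence, each joint type has probability at most $e^{-\ell\hat I}$, so $\mathbb Ee^{\ell\hat I_j}\le(\ell+1)^{e^{2b}}$. The false alarm probability is therefore at most $e^{-nE'+o(n)}$. Under dependence, the $\hat I_j$ are i.i.d. in $[0,b]$. Their mean converges to $\mathsf I(M;M'|\omega)$ uniformly over frames, because the alphabet size is fixed. Chebyshev's inequality finishes the proof.

**Proof of 2.** Bound the infimum by the average over independent frames with $U$ Haar and $u$ uniform on $[0,L)^d$, where $d$ is the dimension on the given side. For fixed $\omega$, this average is the MI between $(U,u,M)$ and $(U',u',M')$.

Replace each channel by the periodic extension of its restriction to the cube. This produces scrambled channels with the same leakage or privacy bound. The expected $L^1$ change in the first channel is at most $2\mathbb P(u+UX\notin[0,L)^d)$, and likewise for the second. These tend to zero as $L\to\infty$, uniformly in $\omega$. Apply Lemma 1 to each side. ∎

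### A.3 Domination by independent linear measurements

The following is the main step in both parts of Theorem 2.

**Proposition 2.** Let $d\ge2$ and $|S|^2\le\eta d$. Let $O$ be the output on $S+Z$ of a scrambled channel of leakage at most $b\ge1$. Let $\Gamma\in\mathbb R^{n\times d}$ have i.i.d. $\mathcal N(0,1/d)$ entries, and let $\nu\in\mathbb R^n$ have i.i.d. centered entries with fourth moment at most $10^4$. Take $(W,S),Z,\Gamma,\nu$ independent. If $n\ge C_\eta b$, then
$$\mathsf I(W;O)\le\mathsf I(W;\Gamma,\Gamma S+\nu)+Ce^{-b}.$$

We approximate the mean of a statistic by a polynomial and estimate the polynomial without bias. This strategy is familiar from functional estimation [16]. The work lies in bounding the variance at each input by that of the original statistic.

After regularizing, assume (2). In this subsection, $\int$ denotes integration against the probability measure $\mathrm du\,\rho(\mathrm dm)$. Define
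$$F_t(u,m):=\mathbb E\,h(u+\sqrt tZ,m)=\sum_\xi\hat h(\xi,m)\,e^{i\xi\cdot u-t|\xi|^2/2}.$$
The Fourier series also defines $F_t$ for $\operatorname{Re}t>0$. Given $S=x$, the output $O$ has density $F_1(u+Ux,m)$. The symbols $\mathbb E_x$ and $\mathrm{Var}_x$ refer to conditioning on $S=x$.

For a symmetric $j$-tensor $T$, let $H_T(w)=\langle T,\mathrm{He}_j(w)\rangle$, where the Hermite tensors are defined by
$$e^{w\cdot\lambda-\lambda\cdot\lambda/2}=\sum_j\langle\mathrm{He}_j(w),\lambda^{\otimes j}\rangle/j!.$$
We have $\mathbb EH_T(Z)^2=j!|T|^2$. Gaussian hypercontractivity [17] gives $\|H_T(Z)\|_q\le(q-1)^{j/2}\|H_T(Z)\|_2$ for $q\ge2$.

**Lemma 3 (Weighted derivative bounds).** For all integers $j,r\ge0$,
$$\int\frac{|\nabla^j\Delta^rF_1|^2}{F_1}\le r!\,\big(C(\beta+j+r)\big)^{j+r}.$$

A Laplacian costs only one power of $\beta$ here. This is what makes $k$ linear in $b$.

*Proof.* We start with the usual argument for level-$j$ inequalities [17]. For $j\ge1$,
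$$\frac{\langle T,\nabla^jF_t\rangle}{F_t}=t^{-j/2}\,\mathbb E\Big[\frac{h(u+\sqrt tZ,m)}{F_t(u,m)}H_T(Z)\Big].$$
The ratio inside has mean one and is at most $e^{2\beta}$. Hölder's inequality with $q=2+\beta/j$ bounds the expectation in absolute value by $e^{2j}(\beta+j)^{j/2}|T|$. Hence
$$|\nabla^jF_t|^2\le\big(C(\beta+j)\big)^jF_t^2,\qquad t\in[1/2,1].\tag{3}$$
In particular, $|\nabla F_t|\le\Lambda F_t$ on this interval, with $\Lambda^2=C\beta$.

Fix a complex $z$ with $|z|\le1/4$. For $t\in[1/2,1]$, let
$$G_t=\nabla^jF_{1/2+(1+2z)(t-1/2)},\qquad\ell_t=G_t/F_t.$$
Then $\partial_tG=\frac12(1+2z)\Delta G$ and $\partial_tF=\frac12\Delta F$. Integrating by parts on the torus and summing over tensor components,
$$\begin{aligned}\frac{\mathrm d}{\mathrm dt}\int F|\ell|^2&=-(1+2\operatorname{Re}z)\int F|\nabla\ell|^2-2\operatorname{Re}\Big(z\int\ell\,\nabla\bar\ell\cdot\nabla F\Big)\\&\le-\frac12\int F|\nabla\ell|^2+2|z|\Lambda\int F|\ell||\nabla\ell|\ \le\ 2|z|^2\Lambda^2\int F|\ell|^2.\end{aligned}$$
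By Grönwall's inequality and (3) at $t=1/2$,
$$\int\frac{|\nabla^jF_{1+z}|^2}{F_1}\le e^{\Lambda^2|z|^2}\big(C(\beta+j)\big)^j.$$
The map $z\mapsto\nabla^jF_{1+z}$ is holomorphic into $L^2(1/F_1)$, and its $r$th derivative at zero is $2^{-r}\nabla^j\Delta^rF_1$. For $r\ge1$, apply Cauchy's estimate on the circle $|z|^2=r/(16(\beta+r))$ and use $r!\le r^r$. ∎

**Lemma 4 (Two estimates on the sphere).** Let $\|\cdot\|_{\mathbb S}$ be the $L^2$ norm for the uniform law on $\mathbb S^{d-1}$, where $d\ge2$.

1. Let $\mathcal Y(\theta)=\langle B,\theta^{\otimes l}\rangle$ with $B$ symmetric and traceless. For every $l$-tensor $A$,
$$\mathbb E_U\langle U^{\otimes l}B,A\rangle^2\le2^l\|\mathcal Y\|_{\mathbb S}^2|A|^2.$$
Such functions of $U$ with different degrees $l$ are orthogonal.
2. For every symmetric $j$-tensor $T$, we have $\|H_T(\sqrt d\,\cdot)\|_{\mathbb S}^2\le C^jj!\,|T|^2$.

*Proof.* The traceless symmetric $l$-tensors form inequivalent, absolutely irreducible representations of the orthogonal group. Call their dimensions $N_l$. Schur orthogonality gives the orthogonality claim and the upper bound $|B|^2|A|^2/N_l$. For $l\ge1$,
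$$\|\mathcal Y\|_{\mathbb S}^2=\frac{l!\,|B|^2}{d(d+2)\cdots(d+2l-2)},\qquad N_l=\frac{(d+2l-2)(d+l-3)!}{l!\,(d-2)!}.$$
Thus $|B|^2/N_l=\|\mathcal Y\|_{\mathbb S}^2\prod_{i=0}^{l-2}\frac{d+2i}{d-1+i}\le2^l\|\mathcal Y\|_{\mathbb S}^2$.

For Part 2, the case $j=0$ is trivial. Expansion in Legendre polynomials shows that a univariate polynomial $p$ of degree $j$ satisfies
$$p(\sqrt d)^2\le(j+1)^2\int_{\sqrt d}^{\sqrt d+1}p(s)^2\,\mathrm ds.$$
By Stirling's formula, the density of $|Z|$ on this interval is bounded below by an absolute constant. Apply the inequality to $p(s)=H_T(s\theta)$ and average over $\theta$. ∎

Write $v(x)=(x/\sqrt d,\ |x|^2/d)\in\mathbb R^{d+1}$ and $\delta=e^{-5\beta}$.

**Lemma 5 (Polynomial surrogate).** For every measurable $a$ with $|a|\le1$, there is a real polynomial $q$ on $\mathbb R^{d+1}$, of degree at most $D\le C_\eta\beta$, such that for all $|x|^2\le\eta d$ and $N\ge1$,
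$$|q(v(x))-\mathbb E_xa|\le\delta,\qquad|\nabla^Nq(v(x))|^2\le N!\,(C_\eta\beta)^N\big(\mathrm{Var}_xa+\delta^2\big).$$

*Proof.* **Step 1: coordinates.** Define
$$\Psi(x,t)=\mathbb E_U\int a(U,u,m)F_t(u+Ux,m),$$
$$\varphi(y,s)=\Psi\big(\sqrt d\,y,\,1+s-|y|^2\big),\qquad\chi_x(\zeta,\tau)=\Psi\big(x+\sqrt d\,\zeta,\,1+\tau-|\zeta|^2\big).$$
Then $\varphi(v(x))=\mathbb E_xa$. With $y=x/\sqrt d$, for small $(\zeta,s)$ we have
$$\varphi\big(v(x)+(\zeta,s)\big)=\chi_x(\zeta,\,s-2y\cdot\zeta).$$
This linear change of variables has norm at most $1+2\sqrt\eta$. Since $|\nabla^N\chi|^2=\sum_{j+r=N}\binom Nj|\nabla_\zeta^j\partial_\tau^r\chi|^2$, we obtain
$$|\nabla^j_\zeta\partial_\tau^r\chi_x(0)|^2\le j!\,r!\,A\ \text{ for all }j+r=N\quad\Longrightarrow\quad|\nabla^N\varphi(v(x))|^2\le C_\eta^NN!\,A.\tag{4}$$
By the Hermite generating function, applying $\langle T,\nabla_\zeta^j\rangle\partial_\tau^r$ at zero multiplies the $\xi$th Fourier term of $F_1(u+Ux,m)$ by
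$$(i|\xi|)^j\,\big(-|\xi|^2/2\big)^r\,H_T\big(\sqrt d\,U^\intercal\xi/|\xi|\big).\tag{5}$$
For $\xi=0$ and $j+r\ge1$, the multiplier is zero.

**Step 2: derivatives of $\varphi$.** Let $N=j+r\ge1$. Expand $H_T(\sqrt d\,\theta)=\sum_l\mathcal Y_l(\theta)$ in spherical harmonics, where $l\le j$ and $j-l$ is even. Regard each $\mathcal Y_l$ as a homogeneous polynomial. Then (5) is the symbol of
$$\mathcal D_U=2^{-r}\sum_l\mathcal Y_l(U^\intercal\nabla)\,\Delta^{r+(j-l)/2}.$$
Subtracting a constant from $a$ does not affect derivatives of positive order, because $\int F_t=1$. Cauchy–Schwarz, translation invariance in $u$, and Lemma 4(1) give
$$\langle T,\nabla^j_\zeta\partial^r_\tau\chi_x(0)\rangle^2\le\mathrm{Var}_xa\cdot\mathbb E_U\int\frac{|\mathcal D_UF_1|^2}{F_1}\le\mathrm{Var}_xa\sum_l2^l\|\mathcal Y_l\|_{\mathbb S}^2\int\frac{|\nabla^l\Delta^{r+(j-l)/2}F_1|^2}{F_1}.$$
By Lemma 3 and $(r+(j-l)/2)!\le r!\,N^{(j-l)/2}$, each integral on the right is at most $r!\,(C(\beta+N))^N$. Lemma 4(2) and (4) now yield
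$$|\nabla^N\varphi(v(x))|^2\le N!\,\big(C_\eta(\beta+N)\big)^N\,\mathrm{Var}_xa.\tag{6}$$

**Step 3: removing high frequencies.** For a set $\Xi$ of frequencies, define $\varphi^\Xi$ and $\chi^\Xi_x$ by keeping only those Fourier terms of $F_t$. The implication (4) applies to them as well. Use (5), Cauchy–Schwarz with $|a|\le1$, Parseval's identity with $\int h^2\le e^\beta$, and Lemma 4(2). This gives
$$|\nabla^j_\zeta\partial^r_\tau\chi_x^\Xi(0)|^2\le e^\beta C^jj!\,\sup_{\xi\in\Xi}|\xi|^{2N+2r}e^{-|\xi|^2},\qquad N=j+r\ge0.$$
Split $\varphi=\varphi^{\rm lo}+\varphi^{\rm hi}$ at $|\xi|^2=J:=30\beta$. The supremum is at most $r!\,J^N$ for the low frequencies, and at most $r!\,(16N)^Ne^{-J/2}$ for the high ones, with $0^0=1$. By (4), applied at $x=0$ for the low part,
$$|\nabla^N\varphi^{\rm lo}(0)|^2\le e^\beta N!\,(C_\eta\beta)^N,\qquad|\nabla^N\varphi^{\rm hi}(v(x))|^2\le e^{-14\beta}N!\,(C_\eta N)^N.\tag{7}$$

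**Step 4: Taylor truncation.** The function $\varphi^{\rm lo}$ is real-valued and entire. Let $q$ be its Taylor polynomial of degree $D$ at zero. For $N\le D$, use $|v(x)|\le2\eta$ and $1/(M-N)!\le2^MN!/M!$ to get
$$|\nabla^N(\varphi^{\rm lo}-q)(v(x))|\le\sum_{M>D}\frac{|\nabla^M\varphi^{\rm lo}(0)|\,(2\eta)^{M-N}}{(M-N)!}\le N!\,e^{\beta/2}\sum_{M>D}\frac{(C_\eta\beta)^{M/2}}{\sqrt{M!}}.$$
Take $D=\lceil C'_\eta\beta\rceil\ge J$ with $C'_\eta$ large. The last expression is then at most $N!\,e^{\beta/2-D}$. Together with (7),
$$|\nabla^N(\varphi-q)(v(x))|^2\le N!\,(C_\eta\beta)^N\delta^2,\qquad0\le N\le D.$$
The case $N=0$ is the first claim. Combining the other cases with (6) gives the second, since derivatives of $q$ of order above $D$ vanish. ∎

**Proof of Proposition 2.** Given $S=x$, let $\gamma_i$ be the rows of $\Gamma$ and put $z_i=\gamma_i\cdot x+\nu_i$. The observable vectors
$$V_i=\big(\sqrt d\,z_i\gamma_i,\ z_i^2-\mathbb E\nu_1^2\big)$$
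are i.i.d. with mean $v=v(x)$. Since $\mathbb Ez_i^4\le C_\eta$, Cauchy–Schwarz bounds their covariance by $C_\eta\mathrm I$.

Given $a$, take $q$ from Lemma 5 and assume $n\ge2D$. Form the U-statistic
$$\psi=\sum_{N=0}^D\frac1{N!\binom nN}\sum_{i_1<\dots<i_N}\nabla^Nq(v)[V_{i_1}-v,\dots,V_{i_N}-v].$$
This function of $(V_1,\dots,V_n)$ is symmetric, is affine in each argument, and equals $q(w)$ at $(w,\dots,w)$. By polarization, these properties determine it uniquely. Hence $\psi$ does not depend on the center $v$, and it is a function of the observations alone.

The summands are orthogonal; they form the Hoeffding decomposition [15]. Therefore $\mathbb E_x\psi=q(v)$, and
$$\mathrm{Var}_x\psi\le\sum_{N=1}^D\frac{C_\eta^N|\nabla^Nq(v)|^2}{N!\,(n/2)^N}\le\big(\mathrm{Var}_xa+\delta^2\big)\sum_{N\ge1}\Big(\frac{C_\eta\beta}n\Big)^N\le\mathrm{Var}_xa+\delta^2$$
once $n$ is a large enough multiple of $\beta$, depending on $\eta$. It follows that $\mathbb E_x\psi^2\le\mathbb E_xa^2+4\delta$. Lemma 2 with $\kappa=1$ gives the claim, with error $12e^{-\beta}$ in addition to the cost of regularizing. ∎

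### A.4 Proof of Theorem 2

By scaling, take $\sigma=1$. We first convert projections of $X$ into measurements with independent noise. For $n\le d$, let $\Gamma$ be as in Proposition 2, let $Z''\sim\mathcal N(0,\mathrm I_n)$ be independent, and define
$$V(x)=\begin{cases}\Gamma x+(16\,\mathrm I-\Gamma\Gamma^\intercal)^{1/2}Z'',&\|\Gamma\|_{\rm op}\le4,\\0,&\text{otherwise.}\end{cases}$$
In the first case, given $\Gamma$, the pair $(W,V(X))$ has the law of $(W,\Gamma S+4Z'')$. The second case has probability at most $e^{-2d}$, by the standard bound $\mathbb P(\sqrt d\,\|\Gamma\|_{\rm op}>\sqrt d+\sqrt n+t)\le e^{-t^2/2}$.

For fixed $\Gamma$, the information in $\Gamma S+4Z''$ about $S$ is at most $\mathbb E_S|\Gamma S|^2/32$. Also $\mathbb E|\Gamma S|^4\le3\eta^2n^2$. By Cauchy–Schwarz, for any further independent noise $\nu'$,
$$\mathsf I(W;\Gamma,\Gamma S+4Z''+\nu')\le\mathsf I(W;\Gamma,V(X)+\nu')+C_\eta de^{-d}.\tag{8}$$

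**Proof of 1.** If $k\ge d$, the claim follows from data processing. Otherwise take $n=k$ and $\nu'=0$. The row space of $\Gamma$ is uniform, so $(\Gamma,V(X))$ can be simulated from $\Pi_kX$. Combine Proposition 2 with (8). We may assume $d\ge2b$, which gives $de^{-d}\le Ce^{-b}$. ∎

For achievability we use the classical devices of dithering and random binning.

**Lemma 6 (Binning).** Let $V\in\mathbb R^n$ satisfy $\mathbb E|V|^2\le r^2n$ and $\mathbb P(|V|>r\sqrt n)\le e^{-2n}$, where $r\ge1$. Let $L>4r\sqrt n$ be an integer, and let $u$ be uniform on $[0,L)^n$. Let $B:\mathbb Z^n\to\{1,\dots,\lceil(100r)^n\rceil\}$ be $L$-periodic, with i.i.d. uniform values on one period. If $V,u,B$ are independent, then
$$\mathsf H\big(\lfloor V+u\rfloor\,\big|\,B(\lfloor V+u\rfloor),u,B\big)\le C_re^{-n}.$$

*Proof.* The integer vector $K=\lfloor V+u\rfloor-\lfloor u\rfloor$ satisfies $|K-V|\le\sqrt n$. The centered ball of radius $(r+1)\sqrt n$ contains at most $(11r)^n$ integer points, by a volume comparison, and they are distinct modulo $L$. Searching this ball for the point with the observed bin recovers $K$, except with probability $p\le2e^{-2n}$.

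Given failure, $K$ has second moment at most $4r^2n/p$, and so it has entropy at most $\frac n2\log(Cr^2/p)$. The conditional entropy in the lemma is at most the binary entropy of $p$ plus $\frac{pn}2\log(Cr^2/p)$. ∎

Both $\Theta^\intercal X$ (with $n=k$) and $V(X)$ satisfy the hypotheses with $r=C_\eta$. This follows from chi-square tail bounds, because $|\Theta^\intercal x|^2$ is dominated in convex order by $(|x|^2/d)\chi_k^2$.

**Proof of 2.** We first dominate $\Pi_kX$ by independent measurements. Write $X=X_1+Z_2/\sqrt2$ and $X_1=S+Z_1/\sqrt2$, with $Z_1,Z_2$ independent standard Gaussians. Take $L,B$ from Lemma 6 with $n=k$. Let $y$ be the first $k$ coordinates of $u+UX$, where $U$ is Haar and $u$ is uniform on $[0,L)^d$. Set
$$O=\big(U,\ u,\ y\bmod1,\ B(\lfloor y\rfloor)\big).$$
The pair $(O,\lfloor y\rfloor)$ determines a copy of $\Pi_kX$. Lemma 6 therefore gives $\mathsf I(W;\Pi_kX)\le\mathsf I(W;O|B)+C_\eta e^{-k}$.

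For fixed $B$, the variable $O$ is the output of a scrambled channel on $X_1$. Its leakage is at most $C_\eta k$, because $B$ takes at most $e^{C_\eta k}$ values and the $\mathcal N(0,1/2)$ density wrapped on $\mathbb R/\mathbb Z$ is at most $2$. Rescale the input to $\sqrt2S+Z_1$ and apply Proposition 2 with $\nu=\sqrt2(4Z''+\nu')$, where $\nu'$ is uniform on $[-\frac12,\frac12]^n$. For $n=\lceil C_\eta k\rceil\ge k$, this gives
$$\mathsf I(W;\Pi_kX)\le\mathsf I(W;\Gamma,\Gamma S+4Z''+\nu')+C_\eta e^{-k}.\tag{9}$$
The condition $k\le d/C$ ensures $n\le d$ and $2k\le d$.

Now take fresh $u,B$ from Lemma 6 in dimension $n$, and define
$$f_\omega(x)=B(\lfloor V(x)+u\rfloor),\qquad\omega=(\Gamma,Z'',u,B).$$
This encoder takes at most $e^{C_\eta k}$ values. The vector $\lfloor V+u\rfloor-u+\frac12\mathbf 1$ equals $V$ plus an independent uniform vector $\nu'$. By Lemma 6,
$$\mathsf I(W;\Gamma,V(X)+\nu')\le\mathsf I(W;f_\omega(X)|\omega)+C_\eta e^{-n}.$$
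With (8) and (9), this proves the claim for the identity frame.

On the event $\|\Gamma\|_{\rm op}\le4$, a frame $x\mapsto Ax+c$ replaces $(\Gamma,u)$ by $(\Gamma A,\ u+\Gamma c\bmod L)$. Off that event the encoder ignores its input. The replacement is a measure-preserving bijection of $\omega$, so the information is the same in every frame. ∎

### A.5 Proof of Theorem 1

First suppose that $|S|^2\le\eta\sigma^2d_x$ and $|S'|^2\le\eta\sigma^2d_y$ almost surely. Let $O,O'$ be outputs of scrambled channels of leakage at most $b$, and let $k=\lceil C_\eta b\rceil$. Apply Theorem 2(1) to $X$ with $W=O'$, and then to $Y$ with $W=\Pi_kX$:
$$\mathsf I(O;O')\le\mathsf I(\Pi_kX;O')+C_\eta e^{-b}\le\mathsf{SI}_k(X;Y)+2C_\eta e^{-b}.$$
Proposition 1 gives the upper bound in (1).

For the lower bound, take $k=\lfloor cb\rfloor$, with $c$ the reciprocal of the constant in Theorem 2. There is nothing to prove if $k=0$. Otherwise apply Theorem 2(2) to $X$ with $W=\Pi_kY$. Then apply it to $Y$, with independent public randomness and $W=(\omega,f_\omega(gX))$. The resulting encoders have information at least $\mathsf{SI}_k(X;Y)-2C_\eta e^{-k}$ in all frames. Proposition 1(1) gives the lower bound.

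In general, let $p\le e^{-2d_0}$ be the probability that a power constraint fails. Conditioning on the indicator of this event changes any MI by at most the binary entropy of $p$. It also preserves the independence of the noise.

Given either value of the indicator, the MI between messages is at most $b$. The Gaussian capacity formula bounds $\mathsf{SI}_k$ by $\frac k2\log(1+\eta/p)$ given failure, and by $\frac k2\log(1+\eta)$ given success. For $k\le C_\eta d_0$, conditioning on success therefore changes $\mathsf E_b$ and $\mathsf{SI}_k$ by at most $C_\eta d_0^2e^{-2d_0}\le C_\eta e^{-b}$. ∎

### A.6 Proof of Theorem 3 and Corollary 1

Fejér means of $h$ in $u$ are channel densities with the same upper and lower bounds. The corresponding scrambled channels converge in total variation, uniformly in $x$. By this and Lemma 1, we may assume that $h$ has finitely many frequencies.

We begin with a representation in the spirit of random Fourier features [18]. Given $a$ with $|a|\le1$, define for $\xi\ne0$ and $\theta\in\mathbb S^{d-1}$
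$$A_\xi(\theta)=\mathbb E_U\Big[\int a(U,u,m)\,\hat h(\xi,m)e^{i\xi\cdot u}\ \Big|\ U^\intercal\xi=|\xi|\theta\Big],\qquad w_x(\theta)=\operatorname{Re}\sum_{\xi\ne0}A_\xi(\theta)\,e^{i|\xi|\theta\cdot x}.$$
The value $w_x(\theta)$ depends on $x$ only through $\theta\cdot x$. For uniform $\theta$ we have $\mathbb E_xa=c_0+\mathbb E_\theta w_x(\theta)$, where the zero-frequency term $c_0$ does not depend on $x$. For every real $\mathcal Y\in L^2(\mathbb S^{d-1})$,
$$\mathbb E_\theta[\mathcal Y(\theta)w_x(\theta)]=\operatorname{Re}\,\mathbb E_U\int a\sum_{\xi\ne0}\mathcal Y\big(U^\intercal\xi/|\xi|\big)\hat h(\xi,m)e^{i\xi\cdot(u+Ux)}.\tag{10}$$
By Cauchy–Schwarz and Parseval's identity,
$$\|w_x\|_{\mathbb S}^2\le\Big(\mathbb E_U\int a^2\Big)\int(h-1)^2.\tag{11}$$

**Proof of 3.** For an $\alpha$-private channel, the right-hand side of (11) is at most $e^\alpha(e^\alpha-1)^2\,\mathbb E_xa^2$. Apply Lemma 2 with $\psi=w_x(\theta)$, $c=c_0$ and $\delta=0$. ∎

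**Proof of 1.** The claim is trivial if $k\ge d$. Let $\mathsf R=\nabla(-\Delta)^{-1/2}$ be the Riesz transform on $\mathbb T$, set to zero on constants. We use Arcozzi's theorem [19]: on a compact Lie group with a bi-invariant metric, and in particular on a flat torus,
$$\big\|\,|\mathsf Rf|\,\big\|_p\le\frac2{p-1}\|f\|_p\qquad\text{for mean-zero real }f\text{ and }1<p\le2.$$
At the cost of an absolute factor, this extends to all tensor-valued $f$. Subtract the mean, apply the scalar bound to a Gaussian linear combination of the components, and use the Kahane–Khintchine inequality.

Take $p=1+1/b$, so that $\int h^p\le e$. Iterating gives $\int|\mathsf R^lh|\le e(Cb)^l$. If $\mathcal Y=\langle B,\theta^{\otimes l}\rangle$ is harmonic, the sum in (10) equals $i^{-l}\langle U^{\otimes l}B,\mathsf R^lh(u+Ux,m)\rangle$. Translate $u$ and apply Lemma 4(1). With (11), the harmonic components of $w_x$ then satisfy
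$$\|w_{x,l}\|_{\mathbb S}\le(Cb)^l\quad(l\ge1),\qquad\sum_l\|w_{x,l}\|^2_{\mathbb S}\le e^b.\tag{12}$$

Let $E$ be a uniform subspace of dimension $k_0$, with $2\le k_0<d$. Let $\psi_0$ be $c_0$ plus the average of $w_x$ over the unit sphere of $E$. This is a function of $\Pi_{k_0}x$ with mean $\mathbb E_xa$. By the Funk–Hecke formula,
$$\mathrm{Var}\,\psi_0=\sum_{l\ge1}\mu_l\|w_{x,l}\|_{\mathbb S}^2,\qquad\mu_l=\mathbb EP_l(t).$$
Here $P_l$ is the Gegenbauer polynomial of $\mathbb S^{d-1}$ with $P_l(1)=1$, and $t$ is the inner product of two independent uniform points of $\mathbb S^{k_0-1}$.

The odd $\mu_l$ vanish. We have $P_{2j}(t)={}_2F_1(-j,j+\frac d2-1;\frac{d-1}2;1-t^2)$ and $1-t^2\sim\mathrm{Beta}(\frac{k_0-1}2,\frac12)$. Writing $(s)_j$ for the rising factorial, the Pfaff–Saalschütz identity gives
$$\mu_{2j}=\frac{(\frac12)_j\,(\frac{d-k_0}2)_j}{(\frac{k_0}2)_j\,(\frac{d-1}2)_j}\le\prod_{s=0}^{j-1}\frac{2s+1}{k_0+2s}.$$
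The product is nonincreasing in $j$ and is at most $(2j/k_0)^j$. Use the first bound of (12) for $j\le\lceil b\rceil$ and the second for the remaining terms:
$$\mathrm{Var}\,\psi_0\le\sum_{j=1}^{\lceil b\rceil}\Big(\frac{Cb^5}{k_0}\Big)^j+e^b\Big(\frac{2\lceil b\rceil}{k_0}\Big)^{\lceil b\rceil}.$$
For $k_0=\lceil C'b^5/\varepsilon^2\rceil$ with $C'$ large, Chebyshev's inequality shows that $\psi_0$ is within $\varepsilon/2$ of its mean with probability at least $3/4$. The remaining $\varepsilon/2$ covers the Fejér approximation.

Take the median over $O(\log(1/\delta))$ independent subspaces. Their span is uniform and has dimension at most $k$, so the median can be simulated from $\Pi_kx$. ∎

**Proof of 2.** Replace $b$ by $b+\log(1/\varepsilon)$ and regularize, at a cost of $C\varepsilon$. Fix input laws $P,Q$ with output densities $p,q$. Put $a=\log(p/q)\in[-2\beta,2\beta]$ and $\varphi(x)=\mathbb E_xa$. Then $\mathbb E_P\varphi=\mathsf D_{\mathsf{KL}}(p\|q)$, and $\mathbb E_Qe^\varphi\le1$ by Jensen's inequality.

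Apply Part 1 to $a/(2\beta)$, with accuracy $\varepsilon/(2\beta)$ and failure probability $\delta=\varepsilon e^{-2\beta}$. This requires at most $Cb^8/\varepsilon^2$ slices. After rescaling and clipping, we obtain $\psi\in[-2\beta,2\beta]$ that is within $\varepsilon$ of $\varphi(x)$ with probability at least $1-\delta$, for every $x$.

By the Donsker–Varadhan formula, the divergence between the laws of $\Pi_kX$ under $P$ and $Q$ is at least
$$\mathbb E_P\psi-\log\mathbb E_Qe^\psi\ge\mathsf D_{\mathsf{KL}}(p\|q)-\varepsilon-4\beta\delta-\log\big(e^\varepsilon+\delta e^{2\beta}\big)\ge\mathsf D_{\mathsf{KL}}(p\|q)-C\varepsilon.$$
Take $P=P_{X|W}$ and $Q=P_X$, average over $W$, and rescale $\varepsilon$. ∎

Corollary 1 follows from Proposition 1 by applying Part 2 or Part 3 to each sensor in turn, as in Appendix A.5. ∎
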